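\documentclass[aps,a4paper,preprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On Rigorous Bounds for the Critical Temperature of Continuous Spin $2d$ Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the square lattice ferromagnet with spins uniformly distributed on $[-1,1]$. Its critical temperature has been estimated by simulation and by series extrapolation, which have given $0.925$ and $0.9148$ in units of $J/k_B$. The best proven bounds known to us are $0.756\le T_c\le 4/3$. We prove that $0.88\le T_c\le0.98$, which improves both bounds and shortens the interval by a factor of more than five. The continuous spins are replaced, one site at a time, by Ising spins or rings of Ising spins in such a way that correlations change monotonically. The replacements end at exactly solvable models on the square and square-octagon lattices. No simulation is used, and the numerical steps are a short list of evaluations of elementary functions.
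\end{abstract}
\maketitle

\section{Introduction}

A ferromagnet loses its spontaneous magnetization at the Curie temperature, and locating this temperature is a basic task for any model of magnetism. For spins $s_x=\pm1$ on the square lattice, with nearest neighbour Hamiltonian
\begin{equation}
H=-J\sum_{\langle xy\rangle}s_xs_y ,\qquad J>0,
\label{eq:H}
\end{equation}
it is known exactly \cite{Onsager}. The critical coupling $J_c=J/k_BT_c$ satisfies $\cosh4J_c=3$, so that $T_c=2.269\ldots$ in the units $J=k_B=1$ used below. For other spin distributions, mean field theory predicts that $T_c$ is four times the mean square of a free spin. This neglects fluctuations and is a poor approximation in two dimensions.

The continuous spin Ising model has the Hamiltonian (\ref{eq:H}) with each $s_x$ uniformly distributed on $[-1,1]$. It is the large spin limit of the models of Griffiths \cite{Griffiths}, and it orders at low temperature \cite{Griffiths,vBS}. Mahapatra \textit{et al.} \cite{Mahapatra} recently simulated it and reported $T_c\approx0.925$, with exponents close to the Ising ones. Earlier simulations by Bialas \textit{et al.} \cite{Bialas} gave $1/T_c\approx1.09312$, and the series of Butera, Comi and Guttmann \cite{BCG} gave $1/T_c=1.09315(2)$. Both correspond to $T_c\approx0.9148$. None of these estimates has a proven error bound.

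Much less has been proved about the value of $T_c$. The mean field temperature $4/3$ is an upper bound \cite{Pearce,TH}. Madrid, Simon and Wells \cite{MSW} showed that a uniform spin dominates an Ising spin of squared amplitude $1/3$, which gives $T_c\ge2.269/3=0.756$. They also showed that $1/3$ cannot be increased in a comparison valid for all ferromagnets. Lieb's inequality \cite{Lieb} yields a convergent sequence of upper bounds in principle, but we know of no evaluation of it for this model. Recent work establishes sharpness of the transition for real-valued spins \cite{PV,GKPPS} without locating it. Bounds on the critical point of the three-dimensional Ising model are the subject of \cite{Qiu}.

In this work, we prove that
\begin{equation}
0.88\le T_c\le0.98 .
\end{equation}
The lower bound uses the fluctuations of the four neighbours of a site to raise the squared amplitude from $1/3$ to $0.39$. The upper bound uses planarity, which allows a site to be dominated efficiently by a ring of four Ising spins.

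Several ingredients come from earlier work. Comparing two local pieces of a graph through the partitions of their terminals is the substitution method of Wierman \cite{Wierman} for percolation. The random-cluster representation with fluctuating amplitudes and its monotonicity appear in \cite{GG,LO,GKPPS}. The use of duplicated variables to compare spin distributions is due to Ginibre and Wells \cite{Ginibre,MSW}, and we claim no novelty for the elementary calculation of this kind in the first half of Lemma~\ref{lem:three}. Our contribution is the amplitude inequality of Lemma~\ref{lem:amp}, the ring substitutions, and the resulting bounds.

Section II sets up the comparison method. Section III states the result and proves the lower and upper bounds in turn. Section IV gives a summary and describes what remains open.

\section{Comparison Method}

Let $\mu$ be the uniform probability measure on $[-1,1]$, let $\beta=1/T$, and let $\Lambda_n=\{x\in\mathbb Z^2:|x_1|+|x_2|\le n\}$. We write $\av{\cdot}_n$ for the Gibbs average in $\Lambda_n$ with free boundary condition, and $\av{\cdot}_n^+$ when the outside spins equal $1$. The magnetization and critical temperature are
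\begin{equation}
M(T)=\lim_{n\to\infty}\av{s_0}^+_n,\qquad T_c=\sup\{T:M(T)>0\}.
\end{equation}
We call $x$ an $A$-site if $x_1+x_2$ is odd, and a $B$-site otherwise. By a \emph{ferromagnet} we mean a finite system with pair couplings $J_{xy}\ge0$, into which $\beta$ is absorbed, and even single-site laws on $[-1,1]$. We use three known results.

(i) \emph{Griffiths inequalities} \cite{Ginibre}. In a ferromagnet, also with nonnegative fields, monomials in the spins have nonnegative averages and covariances. Their averages therefore increase with the couplings and fields. In zero field we also have
\begin{equation}
\av{s_us_w}\ge\av{s_us_v^2s_w}\ge\av{s_us_v}\av{s_vs_w},
\label{eq:chain}
\end{equation}
where the first step follows by conditioning on all the $|s_x|$.

(ii) \emph{Simon--Lieb inequality} \cite{Simon,Lieb,DCT}. For an Ising ferromagnet and a set $S$ containing $u$ but not $v$,
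\[
\av{\sigma_u\sigma_v}\le\sum_{y\in S,\,z\notin S}J_{yz}\av{\sigma_u\sigma_y}_S\av{\sigma_z\sigma_v},
\]
where $\av{\cdot}_S$ keeps only the bonds inside $S$. Now $\mu$ is the law of $\sum_{k\ge1}2^{-k}\sigma_k$ with independent signs $\sigma_k$. We apply the inequality to truncated sums, with $v$ representing the $+$ boundary of a large region, and pass to the limit. This gives
\begin{equation}
M\le\beta M\sum_{y\in\Lambda_n,\ z\notin\Lambda_n,\ z\sim y}\av{s_0s_y}_n .
\label{eq:SL}
\end{equation}

(iii) \emph{Periodic planar Ising models} (Theorem 1.1 of \cite{CDC}). Consider a ferromagnetic Ising model on a doubly periodic planar graph with bounded faces. Weight each even subgraph of the quotient torus graph by $\prod_e\tanh J_e$. If the subgraphs of trivial homology mod $2$ have larger total weight than the others, the model is strictly above its critical temperature. Its two-point function then decays exponentially \cite{ABF,CDC}.

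We next recall the random-cluster representation. Write $s_x=r_x\sigma_x$ with amplitude $r_x=|s_x|$, and expand
\begin{equation}
e^{J_{xy}s_xs_y}=e^{-J_{xy}r_xr_y}\left[1+(e^{2J_{xy}r_xr_y}-1)\mathbf 1_{\sigma_x=\sigma_y}\right].
\end{equation}
Summing over the signs gives a joint law for the amplitudes $r$ and the set $\omega$ of open bonds. \emph{This law increases stochastically with each coupling.} Indeed, the density of $r$ is proportional to the Ising partition function with couplings $J_{xy}r_xr_y$. By (i), its logarithm has nonnegative mixed derivatives in two amplitudes, and in an amplitude and a coupling. The FKG inequality then shows that the law of $r$ increases with the couplings. Given $r$, the set $\omega$ follows the $q=2$ random-cluster measure with parameters $1-e^{-2J_{xy}r_xr_y}$, which increases with $r$ and with the couplings \cite{Grimmett}.

A \emph{cell} is a set of spins joined to the rest of the system through four \emph{terminal} spins $t_1,\dots,t_4$. Integrating it out produces a positive weight $\mathcal W(t_1,\dots,t_4)$. Given terminal amplitudes $r$ and a partition $\pi$ of the terminals, let $Z(r,\pi)$ be the average of $\mathcal W$ when each block of $\pi$ receives an independent uniform sign. We only consider pairs $(r,\pi)$ in which terminals of amplitude zero are singletons.

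\begin{lemma}\label{lem:sub}
Let a cell of a ferromagnet have weight $\mathcal W$, let $\mathcal W'$ be another positive weight, and put $R=Z'/Z$. Suppose that $R$ does not decrease when an amplitude is raised or two blocks are merged. Then replacing $\mathcal W$ by $\mathcal W'$ does not decrease $\av{s_us_v}$ for $u,v$ outside the cell.

If the graph is planar, the cell is a single site with its terminals numbered cyclically, and $u,v$ lie on the outer face, then the partition $\{13\}\{24\}$ may be ignored.
\end{lemma}

\begin{proof}
Add a coupling $\lambda\ge0$ between $u$ and $v$. Let $Q(\lambda)$ and $Q'(\lambda)$ be the two partition functions. Integrate out the cell and expand the remaining bonds. The cell then contributes the factor $Z(r,\pi)$, where $\pi$ records which terminals are connected by open bonds outside the cell. Hence
\[
Q'(\lambda)/Q(\lambda)=\mathbb E_\lambda[R(r,\pi)],
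\]
with the expectation taken in the random-cluster representation of the original system.

We can pass from a configuration $(r,\omega)$ to any larger one by first raising amplitudes and then opening bonds one at a time. So $R$ is an increasing function of $(r,\omega)$, and $Q'/Q$ is nondecreasing in $\lambda$. Its logarithmic derivative at $\lambda=0$ is $\av{s_us_v}'-\av{s_us_v}$.

In the planar case, draw the extra bond in the outer face. A path from terminal $1$ to terminal $3$, closed through the cell, separates $2$ from $4$. So $\{13\}\{24\}$ never occurs.
\end{proof}

Two kinds of cell will be needed. For terminals $t_i=\pm1$, both have weights proportional to
\begin{equation}
1+f\,(t_1t_2+t_2t_3+t_3t_4+t_4t_1)+g\,(t_1t_3+t_2t_4)+e\,t_1t_2t_3t_4 .
\label{eq:cell}
\end{equation}
Table~\ref{tab:Z} lists the values of $Z$ for this weight.

\begin{table}[ht]
\caption{The weights $Z(\pi)$ of the cell (\ref{eq:cell}) for non-crossing partitions, and the possible merges.\label{tab:Z}}
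\begin{ruledtabular}
\begin{tabular}{lll}
Partition & $Z(\pi)$ & Merges into\\ \colrule
singletons & $1$ & adjacent pair, diagonal pair\\
adjacent pair & $1+f$ & two pairs, triple\\
diagonal pair & $1+g$ & triple\\
two pairs & $1+2f+e$ & all four\\
triple & $1+2f+g$ & all four\\
all four & $1+4f+2g+e$ &
\end{tabular}
\end{ruledtabular}
\end{table}

A \emph{single site} with law $\rho$ and couplings $K$ has $f=g=c$ and $e=d$, where
\begin{equation}
c=\frac{W_4-1}{W_4+4W_2+3},\qquad d=\frac{W_4-4W_2+3}{W_4+4W_2+3},\qquad W_j=\int\cosh(jKs)\,\rho(ds).
\label{eq:cd}
\end{equation}
Equivalently, $c$ and $d$ are the means of $\tanh^2Ks$ and $\tanh^4Ks$ under the law proportional to $\cosh^4(Ks)\rho(ds)$. In particular $d\ge c^2$. For $\rho=\mu$ we have $W_j=\sinh(jK)/jK$.

A \emph{ring} consists of Ising spins $\tau_1,\dots,\tau_4$ on a cycle with bond factors $1+z\tau_i\tau_{i+1}$, attached to the terminals by factors $1+\theta t_i\tau_i$. Here $0<z,\theta<1$. The isolated cycle has
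\[
\av{\tau_1\tau_2}=\frac{z+z^3}{1+z^4},\qquad \av{\tau_1\tau_3}=\av{\tau_1\tau_2\tau_3\tau_4}=\frac{2z^2}{1+z^4}.
\]
It follows that the ring has the weight (\ref{eq:cell}) with
\begin{equation}
\frac fg=\frac{1+z^2}{2z},\qquad e=2f^2-g^2,\qquad\theta^2=\frac eg .
\label{eq:ring}
\end{equation}
Conversely, every pair $f>g>0$ with $2f^2-g^2<g$ is realized by a ring. The same formula (\ref{eq:cell}) holds when the terminals take the values $0,\pm1$. In that case $1+\theta t\tau$ is a ferromagnetic Boltzmann factor times an even function of $t$, so the system remains a ferromagnet.

\section{Results and Discussion}

\subsection{Critical Temperature}

\begin{theorem}
For the square lattice ferromagnet with spins uniform on $[-1,1]$, we have $M(T)>0$ for $T\le0.88$ and $M(T)=0$ for $T\ge0.98$. In particular, $0.88\le T_c\le0.98$.
\end{theorem}

Table~\ref{tab:Tc} compares this with earlier results. Since $M$ is nonincreasing in $T$ by (i), it is enough to treat $T=0.88$ and $T=0.98$. This is done in the next two subsections.

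\begin{table}[ht]
\caption{Critical temperature of the continuous spin $2d$ Ising model.\label{tab:Tc}}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Result & Status\\ \colrule
Metropolis simulation \cite{Mahapatra} & $0.925$ & estimate\\
Cluster simulation and series \cite{Bialas,BCG} & $0.9148$ & estimate\\
Wells inequality and mean field bound \cite{MSW,Pearce,TH} & $[0.756,\,1.334]$ & proven\\
This work & $[0.88,\,0.98]$ & proven
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Amplitude fluctuation and the lower bound}

Throughout this subsection, $\beta=1/0.88=25/22$ and $a=\sqrt{0.39}$. Wells' criterion fails for this amplitude because $a^2>1/3$. We show that only one of its moments is negative, and that the neighbours of a site compensate for it.

\begin{lemma}\label{lem:amp}
Consider a ferromagnet with nonnegative fields. Let a site $x$ with law $\mu$ and no field be coupled to exactly four sites, each with law $\mu$ and coupling $\beta$. Replacing the law at $x$ by the uniform law on $\{\pm a\}$ does not increase $\av{s_o}$ for any $o\neq x$.
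\end{lemma}

\begin{proof}
Take independent copies $s$ and $\tilde s$ of the original and modified systems. Put $U=s_x+\tilde s_x$ and $V=s_x-\tilde s_x$. At the other sites put $u=(s+\tilde s)/2$ and $v=(s-\tilde s)/2$. Then
\[
s_ys_z+\tilde s_y\tilde s_z=2(u_yu_z+v_yv_z),\qquad s_xs_y+\tilde s_x\tilde s_y=Uu_y+Vv_y .
\]
The fields couple to $2u_y$, and $s_o-\tilde s_o=2v_o$. Expand all Boltzmann factors except those of the four bonds at $x$. Away from $x$ the two copies have the same even law, so every a priori moment of $u^kv^l$ is nonnegative. It therefore suffices to prove, for all integers $k_i,l_i\ge0$, that
\begin{equation}
\mathbb E\prod_{i=1}^4\ell_i\ge0,\qquad
\ell_i=\iint_{|u|+|v|\le1}u^{k_i}v^{l_i}e^{\beta(Uu+Vv)}\,du\,dv .
\label{eq:goal}
\end{equation}
Here $\mathbb E$ averages over independent $s_x\sim\mu$ and $\tilde s_x=\pm a$. Each $\ell_i$ is a power series in $U,V$ with nonnegative coefficients.

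\emph{Moments at the central site.} Let $I_{jk}=\mathbb E[U^jV^k]=I_{kj}$. This vanishes when $j+k$ is odd, and is positive when $j$ and $k$ are even. For odd $j\ge k$,
\[
I_{jk}=\int_0^1(s^2-a^2)^kP(s)\,ds,\qquad P(s)=\tfrac12\left[(s+a)^{j-k}+(s-a)^{j-k}\right].
\]
In particular,
\begin{align*}
I_{11}&=\tfrac13-a^2=-0.056667, & I_{51}&=\tfrac17+a^2-\tfrac53a^4-a^6=0.220038,\\
I_{31}&=\tfrac15-a^4=0.0479, & I_{33}&=\tfrac17-\tfrac35a^2+a^4-a^6=0.001638 .
\end{align*}
We claim that $I_{11}$ is the only negative moment.

For $k=1$ and $j\ge3$, the polynomial $P$ equals $a^{j-3}(s^2+a^2)$ plus a nonnegative combination of the powers $s^2,s^4,\dots$. Each of these powers has positive integral against $s^2-a^2$, because $a^2<3/5$. Together with $I_{31}>0$ this gives $I_{j1}>0$.

For $k\ge3$, note that $s^2-a^2$ has a decreasing density $\chi$ on $(-a^2,1-a^2)$. So $\chi(y)-\chi(-y)$ is negative for $0<y<a^2$ and nonnegative for $y>a^2$. Hence $I_{kk}\ge a^{2(k-3)}I_{33}>0$. Since $P$ is nondecreasing on $[0,1]$, we get $I_{jk}\ge P(a)I_{kk}>0$. This proves the claim.

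Let $p_i,q_i\in\{0,1\}$ be the parities of $k_i,l_i$, and call $(p_i,q_i)$ the type of neighbour $i$. The series $\ell_i$ is divisible by $U^{p_i}V^{q_i}$, and the quotient is even in both variables. So $I_{11}$ occurs in (\ref{eq:goal}) only if $\sum p_i=\sum q_i=1$. Two cases remain:
\[
\text{(I) types }(1,0),(0,1),(0,0),(0,0);\qquad\text{(II) types }(1,1),(0,0),(0,0),(0,0).
\]

\emph{Coefficients of one neighbour.} Dropping the index $i$, write
\[
\ell=C\,U^pV^q\left[1+\beta^2(\alpha U^2+\gamma V^2)+\beta^4(\alpha'U^4+\gamma'V^4)+\cdots\right],\qquad C>0 .
\]
Put $\bar k=k+p$, $\bar l=l+q$ and $N=\bar k+\bar l+3$, which is odd. Let $[\,\cdot\,]$ denote the average with weight $u^{\bar k}v^{\bar l}$ on $|u|+|v|\le1$. Then $\alpha=[u^2]/(p+2)!$ and $\alpha'=[u^4]/(p+4)!$, and Dirichlet's integral gives
\[
[u^2]=\frac{(\bar k+1)(\bar k+2)}{N(N+1)},\qquad[u^4]=[u^2]\,\frac{(\bar k+3)(\bar k+4)}{(N+2)(N+3)} .
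\]
The coefficients $\gamma,\gamma'$ are given by the same formulas with $q,\bar l$ in place of $p,\bar k$. Define
\[
m=\alpha+\gamma,\qquad w=\alpha'+\gamma'-\tfrac14(\alpha-\gamma)^2 .
\]
Jensen's inequality gives $\alpha'\ge\alpha^2/6$ and $\gamma'\ge\gamma^2/6$. Therefore
\begin{equation}
w\ge-m^2/12,\qquad m\le1/2 .
\label{eq:wm}
\end{equation}
Set $X=\bar k+\frac32$ and $Y=\bar l+\frac32$, so that $X+Y=N$ and $(\bar k+1)(\bar k+2)=X^2-\frac14$. Using $X^2+Y^2\ge N^2/2$ and $X^2+3Y^2\ge3N^2/4$, we obtain the following.
\begin{itemize}
\item Type $(0,0)$ has $m\ge(N-1)/(4N)$. Either $N=3$ and $(m,w)=(\frac16,\frac1{180})$, or $m\ge\frac15$.
\item Types $(1,0)$ and $(0,1)$ have $m\ge(3N^2-4)/(24N(N+1))$. Either $N=5$ and $(m,w)=(\frac1{10},\frac{53}{25200})$, or $m\ge\frac{143}{1344}$.
\item Type $(1,1)$ has $N\ge7$ and $m\ge(N-1)/(12N)\ge\frac1{14}$.
\end{itemize}

\emph{Summing the contributions.} In (\ref{eq:goal}) we divide by the constants $C$ and keep only the terms containing $I_{11},I_{31},I_{13},I_{51},I_{15}$. All other terms are nonnegative. We also use
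\[
\sum_{i<j}(\alpha_i\alpha_j+\gamma_i\gamma_j)\ge\frac12\sum_{i<j}m_im_j-\frac14\sum_i(\alpha_i-\gamma_i)^2 .
\]
The result is the lower bound
\begin{equation}
\mathcal B=I_{11}+\sum_i(\lambda m_i+\kappa w_i)+\frac\kappa2\sum_{i<j}m_im_j,
\end{equation}
where $\lambda=\beta^2I_{31}=0.061854$ and $\kappa=\beta^4I_{51}=0.366916$.

For the three classes above, take the reference values
\[
(m^0,w^0)=(\tfrac16,\tfrac1{180}),\qquad(\tfrac1{10},\tfrac{53}{25200}),\qquad(\tfrac1{14},-\tfrac1{2352}).
\]
At these values $\mathcal B$ equals $\mathcal B^0=0.00110\ldots$ in case (I), and $\mathcal B^0=0.00647\ldots$ in case (II). Since $m_i\ge m_i^0$,
\[
\mathcal B\ge\mathcal B^0+\sum_i\Delta_i,\qquad
\Delta_i=\lambda_i(m_i-m_i^0)+\kappa(w_i-w_i^0),\qquad
\lambda_i=\lambda+\frac\kappa2\sum_{j\ne i}m_j^0 .
\]
The function $\lambda_im-\kappa m^2/12$ is increasing on $[0,\frac12]$, so we can bound $\Delta_i$ by (\ref{eq:wm}). For type $(1,1)$ this gives $\Delta_i\ge0$. For type $(0,0)$, either $\Delta_i=0$, or
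\[
\Delta_i\ge0.129\left(\tfrac15-\tfrac16\right)-0.367\left(\tfrac1{300}+\tfrac1{180}\right)>0 .
\]
For types $(1,0)$ and $(0,1)$, either $\Delta_i=0$, or
\[
\Delta_i\ge0.141\times0.00639-0.367\,(0.000944+0.002104)>-0.00022 .
\]
There are at most two neighbours of these last types. Hence $\mathcal B>0$ in both cases.
\end{proof}

The remaining continuous spins will have Ising neighbours. They are handled by the next lemma, which holds for any even law. Its critical condition, $W_4=3$, is of the free-fermion kind that has been used as an approximation for mixed-spin models \cite{Tang}.

\begin{lemma}\label{lem:star}
Let a site with even law $\rho$ be coupled with strength $K$ to four Ising terminals. Define $J\ge0$ by $\cosh4J=W_4$. Replacing this site by an Ising spin with couplings $J$ does not increase any two-point function of the other spins.
\end{lemma}

\begin{proof}
The Ising site has $(c,d)=(y,y^2)$ with $y=\tanh^2J$. For the law $\rho$, Jensen's inequality gives $W_2^2\le(W_4+1)/2=\cosh^22J$. By (\ref{eq:cd}) it follows that $c\ge y$. Both cells are symmetric under all permutations of the terminals, so there are five kinds of merge. For these, $Z_{\rm after}/Z_{\rm before}-1$ equals
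\[
c,\qquad\frac{c+d}{1+c},\qquad\frac{2c}{1+c},\qquad\frac{3c+d}{1+3c},\qquad\frac{W_4-1}{W_4+1}.
\]
The last of these is the merge of two pairs, and it is the same for both cells. The other four are nondecreasing in $d$, and increasing in $c$ along $d=c^2$. Since $d\ge c^2$ and $c\ge y$, they are at least as large for $\rho$ as for the Ising site. Lemma~\ref{lem:sub} now applies, with the Ising site as the unprimed cell.
\end{proof}

We can now prove the lower bound. Take $n\ge2$ even, so that the boundary spins adjacent to $\Lambda_n$ sit on $A$-sites. Lower their value from $1$ to $a$, and apply Lemma~\ref{lem:amp} to each $A$-site of $\Lambda_n$ in turn. This does not increase $\av{s_0}^+_n$. The resulting model has Ising spins $\sigma$ on $A$, uniform spins on $B$, and coupling $K=\beta a=0.709659$.

Let $x$ be a neighbour of the origin. In this mixed model, (i) gives
\[
\av{s_0}\ge\av{s_0\sigma_x}\av{\sigma_x}\ge(\coth K-1/K)\av{\sigma_x}.
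\]
Regard the boundary as a single Ising spin, so that $\av{\sigma_x}$ is a two-point function. Terminals on the boundary then simply lie in a common block. Apply Lemma~\ref{lem:star} to each $B$-site. This bounds $\av{\sigma_x}$ from below by the magnetization of the square lattice Ising model with coupling $J$, where
\begin{equation}
\cosh4J=\frac{\sinh4K}{4K}=3.00037\ldots>3 .
\end{equation}
Thus $J>J_c$, and $M(0.88)>0$.

\subsection{Ring substitution and the upper bound}

Throughout this subsection, $\beta=1/0.98=50/49$. We first reduce the spins of one sublattice to three values. Let $\nu$ be the law with
\begin{equation}
\nu(\{b\})=\nu(\{-b\})=\frac{20}{81},\qquad\nu(\{0\})=\frac{41}{81},\qquad b^2=\frac{27}{40}.
\end{equation}
Its second moment is $1/3$, the same as that of $\mu$.

\begin{lemma}\label{lem:three}
Let a site with law $\mu$ be coupled with strength $\beta$ to four terminals with values in $[-1,1]$. Replacing $\mu$ by $\nu$ does not decrease any two-point function of the other spins.
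\end{lemma}

\begin{proof}
Put $F_\rho(h)=\int\cosh(hs)\rho(ds)$, $S_\rho=F_\rho''/F_\rho$ and $h_0=4\beta=200/49$. We first show that the hypothesis of Lemma~\ref{lem:sub} follows from
\begin{equation}
S_\nu(h)\ge S_\mu(h)\qquad\text{for }|h|\le h_0 .
\label{eq:S}
\end{equation}
Under (\ref{eq:S}), the Wronskian $F_\nu'F_\mu-F_\nu F_\mu'$ is nonnegative on $[0,h_0]$. So $G=F_\nu/F_\mu$ is nondecreasing in $|h|$ there. The function $S_\mu$ is also nondecreasing in $|h|$, being the mean of $s^2$ under the weight $\cosh hs$.

Define $\Phi(x,y)=F_\nu(x+y)F_\mu(x-y)-F_\nu(x-y)F_\mu(x+y)$, which is odd in each variable. With $h=x+y$ and $h'=x-y$ in $[-h_0,h_0]$,
\begin{align}
\frac{\partial_x\partial_y\Phi}{F_\mu(h)F_\mu(h')}&=G(h)\,[S_\nu(h)-S_\mu(h')]+G(h')\,[S_\nu(h')-S_\mu(h)]\nonumber\\
&\ge[G(h)-G(h')]\,[S_\mu(h)-S_\mu(h')]\ge0 .
\label{eq:Phi}
\end{align}

Let $h_j$ be $\beta$ times the total amplitude of the $j$th block, so that $\sum h_j\le h_0$. Then $Z_\rho=\int\prod_j\cosh(h_js)\rho(ds)$. Put $Z_\rho^\pm=\mathbb EF_\rho(h_1\pm h_2+\zeta)$, where $\zeta=\sum_{j\ge3}\pm h_j$ has independent uniform signs. Merging blocks $1$ and $2$ changes $Z_\rho$ from $(Z_\rho^++Z_\rho^-)/2$ to $Z_\rho^+$. So we need $Z_\nu^+Z_\mu^--Z_\nu^-Z_\mu^+\ge0$.

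Let $\zeta'$ be an independent copy of $\zeta$, and set $\xi=(\zeta+\zeta')/2$ and $\eta=(\zeta-\zeta')/2$. The law of $(\xi,\eta)$ is invariant under a sign change of either coordinate. Therefore
\[
Z_\nu^+Z_\mu^--Z_\nu^-Z_\mu^+=\mathbb E\,\Phi(h_1+\xi,h_2+\eta)
=\frac14\,\mathbb E\int_{-h_1}^{h_1}\!\int_{-h_2}^{h_2}(\partial_x\partial_y\Phi)(\xi+x,\eta+y)\,dy\,dx ,
\]
which is nonnegative by (\ref{eq:Phi}). This argument allows any number of blocks. Merging with an extra block of field $\varepsilon\to0$ shows that $\partial_{h_1}\log(Z_\nu/Z_\mu)\ge0$, which covers the raising of an amplitude.

It remains to prove (\ref{eq:S}). Write
\[
D(h)=F_\nu''F_\mu-F_\nu F_\mu''=\sum_{k\ge0}\frac{D_k\,h^{2k}}{(2k)!},\qquad
D_k=\iint(t^2-s^2)(t+s)^{2k}\,\nu(dt)\mu(ds).
\]
Direct evaluation gives $D_0=0$, $D_1=0.025$, $D_2=0.0506\ldots$ and $D_3=0.0334\ldots$. For $k\ge4$ the atom $t=0$ contributes a negative amount. The atoms $t=\pm b$ contribute a positive multiple of
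\[
\int_{b-1}^{b+1}x^{2k+1}(2b-x)\,dx\le(1+b)^{2k+2}\left[\frac{2b}{2k+2}-\frac{1+b}{2k+3}\right].
\]
This is negative because $b<(1-b)(k+1)$. Hence $D(h)/h^8$ is decreasing for $h>0$, and it is enough to check (\ref{eq:S}) at $h_0$. There,
\[
S_\nu=\frac{27\cosh bh_0}{41+40\cosh bh_0}=0.62990\ldots,\qquad
S_\mu=1-\frac{2\coth h_0}{h_0}+\frac2{h_0^2}=0.62977\ldots .\qedhere
\]
\end{proof}

Suppose now that $M(0.98)>0$, and take $n\ge3$ odd. The sum in (\ref{eq:SL}) has $8n+4$ terms. So some outermost site $y$ of $\Lambda_n$ satisfies $\av{s_0s_y}_n\ge1/(\beta(8n+4))$. By symmetry and (\ref{eq:chain}),
\begin{equation}
\av{s_ys_{-y}}_n\ge C/n^2 .
\label{eq:poly}
\end{equation}
Here and below, $C>0$ is independent of $n$ and may change from line to line. We carry (\ref{eq:poly}) through three replacements, and call the two spins in the correlation the \emph{marked} spins.

Between replacements we move each marked spin to a neighbour along a bond of the outer face. By (\ref{eq:chain}) this only changes $C$, since (i) bounds the correlation across a bond from below uniformly in $n$. The marked spins thus stay on the outer face and outside the cells being replaced. Note that $\pm y$ are $A$-sites, and that every $B$-site of $\Lambda_n$ has four neighbours in $\Lambda_n$.

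\emph{Step 1: the $B$-sites become three-valued.} Apply Lemma~\ref{lem:three} to each $B$-site, and rescale its spin to $t\in\{0,\pm1\}$. The coupling becomes $\beta b=0.838350\ldots$, which we raise to $K=0.83836$. Move the marks to $B$-sites.

\emph{Step 2: the $A$-sites become rings.} For a uniform spin with this $K$, we have
\[
W_2=1.5390165,\qquad W_3=2.4426145,\qquad W_4=4.2592067,
\]
and (\ref{eq:cd}) gives $c=0.2429475$ and $d=0.0822302$. We replace each $A$-site by the ring with
\begin{equation}
f=0.25632,\qquad g=0.24295,
\end{equation}
and multiply its weight by $\prod_i\varphi^{|t_i|}$, where $\varphi=1.1869$. By (\ref{eq:ring}), this ring has $e=0.0723752$ and $\theta^2=0.2979016$. At the boundary, a missing terminal is treated as one of amplitude zero. We check the hypothesis of Lemma~\ref{lem:sub}.

Raising the amplitude of a singleton from $0$ to $1$ multiplies $Z'$ by $\varphi$. It multiplies $Z$ by the mean of $\cosh Ks$ under the weight $\prod_j\cosh(n_jKs)$. Here $n_j$ are the total amplitudes of the other blocks, so $\sum n_j\le3$. The ratio $\cosh(3Ks)/\prod_j\cosh(n_jKs)$ is nondecreasing in $|s|$. The mean is therefore at most
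\[
\frac{\int\cosh(Ks)\cosh(3Ks)\,\mu(ds)}{\int\cosh(3Ks)\,\mu(ds)}=\frac{W_4+W_2}{2W_3}=1.186888\ldots<\varphi .
\]

Next consider a merge of two blocks with total amplitudes $n_1,n_2\ge1$. It multiplies $Z'$ by a factor that does not depend on the amplitudes of the other singletons. It multiplies $Z$ by one plus the mean of $\tanh(n_1Ks)\tanh(n_2Ks)$ under the weight $\prod_j\cosh(n_jKs)$, taken over all blocks. This mean can only increase when those singletons are raised to amplitude $1$, since the extra factors $\cosh Ks$ increase with $|s|$. So it is enough to check merges with all four amplitudes equal to $1$. The first row of Table~\ref{tab:R} shows that $R$ increases along every merge of Table~\ref{tab:Z}.

After all $A$-sites have been replaced, move the marks to ring spins.

\begin{table}[ht]
\caption{The ratios $R=Z'/Z$ for unit amplitudes, computed from Table~\ref{tab:Z}. Both cells are normalized as in (\ref{eq:cell}), so that $R=1$ for singletons.\label{tab:R}}
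\begin{ruledtabular}
\begin{tabular}{lccccc}
 & adjacent pair & diagonal pair & two pairs & triple & all four\\ \colrule
Step 2 & $1.010759$ & $1.000002$ & $1.010771$ & $1.015471$ & $1.017182$\\
Step 3 & $1.010439$ & $1.000008$ & $1.010452$ & $1.015722$ & $1.017954$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Step 3: the $B$-sites become rings.} Each $B$-spin now has the extra weight $\varphi^{4|t|}$, and is joined to four Ising spins by the factor $\prod_i(1+\theta t\tau_i)$. Summing over $t$ gives a single-site cell with
\[
c=p\,\theta^2=0.1964407,\qquad d=p\,\theta^4=0.0585200,\qquad p=\frac{40\varphi^4}{41+40\varphi^4}=0.6594147 .
\]
We replace it by the ring with
\begin{equation}
\hat f=0.20893,\qquad\hat g=0.19645,
\end{equation}
for which $\hat e=2\hat f^2-\hat g^2=0.0487109$. The terminals have fixed amplitude, so only merges need checking. The second row of Table~\ref{tab:R} shows that Lemma~\ref{lem:sub} applies again.

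\emph{The final model.} Every site of $\Lambda_n$ is now a cycle of four Ising spins, and every bond of $\Lambda_n$ is a bond between two cycles. This is a finite part of a periodic Ising ferromagnet on the square-octagon lattice. It contains two spins, at a distance of order $n$, whose correlation is at least $C/n^2$. By (i), the same holds in the infinite lattice.

We apply criterion (iii) with periods $(1,1)$ and $(1,-1)$. The torus graph consists of one $A$-cycle, one $B$-cycle and four bonds joining them. An even subgraph uses zero, two or four of these bonds, and its homology is nontrivial exactly when it uses two. The isolated $A$-cycle has adjacent correlation $f/\theta^2$, while its diagonal and four-spin correlations both equal $g/\theta^2$. Up to a common positive factor, the total weights are therefore
\[
1+\frac{g\,\hat e}{\theta^2}\quad\text{(trivial homology)},\qquad\frac{4f\hat f+2g\hat g}{\theta^2}\quad\text{(nontrivial homology)} .
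\]
The first is larger, because
\begin{equation}
4f\hat f+2g\hat g-g\,\hat e=0.297832\ldots<0.297901\ldots=\theta^2 .
\end{equation}
So correlations in the final model decay exponentially. For large $n$ this contradicts the lower bound $C/n^2$. Hence $M(0.98)=0$, and the proof of the theorem is complete.

\section{Summary and perspective}

We have proved that the continuous spin Ising model on the square lattice is ordered for $T\le0.88$ and has no spontaneous magnetization for $T\ge0.98$. The proven interval for $T_c$ shrinks from length $0.577$ to length $0.1$. Its endpoints lie about $4\%$ below and $7\%$ above the series estimate. Ref.~\cite{Mahapatra} attributes the reduced critical temperature to an effective spin amplitude, and Lemma~\ref{lem:amp} is a rigorous statement of that kind. It shows that the neighbours of a spin raise its effective squared amplitude above the free value $1/3$.

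The interval contains both $0.925$ and $0.9148$, so it does not decide between these estimates, and it is much wider than their quoted statistical or extrapolation errors. We have also proved nothing about the order of the transition or the critical exponents.

The width of the interval comes from requiring each substitution to work in every environment of a single site, including atypical ones. Larger cells would average over more of the environment and may give sharper bounds, at the price of many more partitions. Lemmas~\ref{lem:sub} and \ref{lem:star} hold for arbitrary even laws, so the same method can also be tried on spin-$S$ and Blume--Capel models and on bounded spins with an on-site potential.

\begin{thebibliography}{99}
\bibitem{Onsager} L. Onsager, Phys. Rev. \textbf{65}, 117 (1944).
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{10}, 1559 (1969).
\bibitem{vBS} H. van Beijeren and G. S. Sylvester, J. Funct. Anal. \textbf{28}, 145 (1978).
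\bibitem{Mahapatra} S. Mahapatra, R. Majhi, J. Mohammed, S. Mohanty, P. P. Pruseth and M. Singh, \textit{On critical temperature and finite size scaling of continuous spin $2d$ Ising model}, arXiv:2512.21748.
\bibitem{Bialas} P. Bialas, Ph. Blanchard, S. Fortunato, D. Gandolfo and H. Satz, Nucl. Phys. B \textbf{583}, 368 (2000).
\bibitem{BCG} P. Butera, M. Comi and A. J. Guttmann, Phys. Rev. B \textbf{67}, 054402 (2003), arXiv:hep-lat/0302010.
\bibitem{Pearce} P. A. Pearce, J. Stat. Phys. \textbf{25}, 309 (1981).
\bibitem{TH} H. Tasaki and T. Hara, J. Stat. Phys. \textbf{35}, 99 (1984).
\bibitem{MSW} J. Madrid, B. Simon and D. R. Wells, \textit{Comparison of Ising models under change of apriori measure}, arXiv:2201.10128.
\bibitem{Lieb} E. H. Lieb, Commun. Math. Phys. \textbf{77}, 127 (1980).
\bibitem{PV} C. Panagiotis and W. Veitch, \textit{Subcritical sharpness for real-valued spin models}, arXiv:2605.31344.
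\bibitem{GKPPS} T. S. Gunaratnam, D. Krachun, C. Panagiotis, R. Panis and F. Severo, \textit{Supercritical sharpness for the random cluster representation of real-valued spin models}, arXiv:2608.18045.
\bibitem{Qiu} Z. Qiu, \textit{Upper and lower bounds for the critical point of the three-dimensional Ising model}, arXiv:2611.31872.
\bibitem{Wierman} J. C. Wierman, \textit{Bond percolation critical probability bounds for the Kagom\'e lattice by a substitution method}, in \textit{Disorder in Physical Systems} (Oxford University Press, 1990).
\bibitem{GG} B. T. Graham and G. R. Grimmett, J. Stat. Phys. \textbf{125}, 283 (2006).
\bibitem{LO} P. Lammers and S. Ott, Probab. Theory Relat. Fields \textbf{188}, 63 (2024).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Simon} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980).
\bibitem{DCT} H. Duminil-Copin and V. Tassion, Commun. Math. Phys. \textbf{343}, 725 (2016).
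\bibitem{CDC} D. Cimasoni and H. Duminil-Copin, Electron. J. Probab. \textbf{18}, no.~44 (2013), arXiv:1209.0951.
\bibitem{ABF} M. Aizenman, D. J. Barsky and R. Fern\'andez, J. Stat. Phys. \textbf{47}, 343 (1987).
\bibitem{Grimmett} G. R. Grimmett, \textit{The Random-Cluster Model} (Springer, 2006), Chapter 3.
\bibitem{Tang} K.-F. Tang, J. Phys. A \textbf{21}, L1097 (1988).
\end{thebibliography}

\end{document}
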